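\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\HL}{\mathcal H_L}
\newcommand{\Ho}{\mathcal H_L^{\circ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{\textbf{A Short Proof of Concentration for the Number of\\
Nodal Components of Arithmetic Random Waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_L$ be the number of nodal components of a Gaussian random solution
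of $\Delta f+4\pi^2L^2f=0$ on the flat torus $\mathbb T^d$, $d\ge2$.
Rozenshein proved that $N_L/L^d$ concentrates around its median, mean and
limiting mean, exponentially in the dimension of the eigenspace. We give a
short proof of this theorem. It compares the nodal domains of two nearby
eigenfunctions with the clusters of a single graph of bounded degree, and
needs neither a bound on the diameters of nodal components nor an
exponentially small exceptional set. The rate for deviations of size $\eps$
improves from $\eps^{(d+2)^2-1}$ to $\eps^{d+5}$.
\end{abstract}

\section{Introduction and statement of the result}

\subsection{Arithmetic random waves and their nodal components}

Fix $d\ge2$, and let $L\ge1$ be such that
$\Lambda_L=\{\lambda\in\Z^d:|\lambda|=L\}$ is nonempty. The real solutions of
$\Delta f+4\pi^2L^2f=0$ on $\mathbb T^d=\R^d/\Z^d$ form a space $\HL$ of
dimension $n=\#\Lambda_L$. The \emph{arithmetic random wave} is its random
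element
\[
f_L(x)=\sqrt{\frac2n}\sum_{\lambda\in\Lambda_L^+}
\bigl(a_\lambda\cos(2\pi\lambda\cdot x)+b_\lambda\sin(2\pi\lambda\cdot x)\bigr).
\]
Here $\Lambda_L^+$ contains one point from each pair $\pm\lambda$, and the
coefficients are independent standard Gaussians.

The \emph{nodal components} of $f$ are the connected components of
$\{f=0\}$, and its \emph{nodal domains} are those of $\{f\ne0\}$. We write
$N(f)$ for the number of nodal components and put $N_L=N(f_L)$. By a theorem
of Nazarov and Sodin \cite{NS16}, $\E\{N_L/L^d\}$ has a positive limit when
$L\to\infty$ and $\Lambda_L/L$ equidistributes on the unit sphere; see
\cite[Theorem 1.2]{Roz}. This motivates the last part of the theorem below,
but is not used in its proof.

\subsection{Main result: Exponential concentration}

\begin{thm}\label{thm:main}
There is a constant $c>0$, depending only on $d$, such that the following
hold for every $\eps>0$.
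\begin{enumerate}
\item For every $L$ and every median $m_L$ of $N_L/L^d$,
\[
\p\left\{\left|\frac{N_L}{L^d}-m_L\right|>\eps\right\}
\le8e^{-c\eps^{d+5}\dim\HL}.
\]
\item For every $L$,
\[
\p\left\{\left|\frac{N_L}{L^d}-\E\left\{\frac{N_L}{L^d}\right\}\right|>\eps\right\}
\le8e^{-c\eps^{d+5}\dim\HL}.
\]
\item If $\E\{N_L/L^d\}\to\nu$ along a sequence of values of $L$, then for
all sufficiently large $L$ in that sequence,
\[
\p\left\{\left|\frac{N_L}{L^d}-\nu\right|>\eps\right\}
\le8e^{-c\eps^{d+5}\dim\HL}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Rozenshein \cite[Theorem 1.3]{Roz} proved these statements with the bound
$C(\eps)e^{-c(\eps)\dim\HL}$, where $c(\eps)\gtrsim\eps^{(d+2)^2-1}$. As
$N_L/L^d$ is almost surely bounded by a constant, only bounded $\eps$ matter,
so Theorem \ref{thm:main} contains that result. For $d=2$, the power of
$\eps$ drops from $15$ to $7$.
\end{rem}

\subsection{Earlier work and the idea of the proof}

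The proof in \cite{Roz} follows the method of Nazarov and Sodin \cite{NS09}
for spherical harmonics, as does the later work of Priya \cite{Pri} in
dimension two. That method shows that a small perturbation of a
non-exceptional function cannot decrease $N$ by much. It has three main
steps. First, few nodal components have large diameter. This comes from nodal
length estimates in \cite{NS09,Pri}, and from elimination theory, B\'ezout's
theorem and integral geometry in \cite{Roz}. Second, most of the other
components lie in disjoint shells, inside which they survive the
perturbation. Third, exceptional functions are exponentially rare, which
takes a separate perturbation and isoperimetry argument.

We replace these steps by a bound on the change of $N$ in \emph{both}
directions. Near most points of a fine net, two nearby eigenfunctions either
have a common sign or increase in a common direction. Their positive domains
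are therefore counted, up to a small error, by the same clusters of net
points, however large those clusters are. Because the bound is two-sided, we
need it only around a set of functions of probability $3/4$, and Markov's
inequality supplies such a set. The mesh of the net is the only free
parameter.

From \cite{NS09,Roz} we keep the plan of combining stability with Gaussian
concentration, the use of the Faber--Krahn bound, and the observation that
$f_L$ and $\nabla f_L$ are rarely small together. Two other ideas have
precedents. Beliaev, McAuley and Muirhead \cite[Section 2]{BMM} bound the
change of a component count in both directions, by the number of stratified
critical points of the two functions in unstable cubes. Our Lemma
\ref{lem:count} is of the same kind, but involves no critical points.
Recovering nodal topology from a fine lattice is the subject of
\cite{MW,BM} and a tool in \cite{BG}.

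\subsection{Outline of the paper}

Section \ref{sec:det} is deterministic and compares the nodal domains of two
functions. Section \ref{sec:proof} deduces Theorem \ref{thm:main}. Appendix
\ref{app} proves three standard facts about nodal sets, so that no result of
the papers mentioned above is needed.

\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d$.

\emph{From now on we rescale}, replacing each $f\in\HL$ by $f(\cdot/L)$. This
does not change $N(f)$. Functions in $\HL$ now live on the torus
$T=\R^d/L\Z^d$ and satisfy $\Delta f+4\pi^2f=0$. With respect to the norm
given by $\|f\|^2=L^{-d}\int_Tf^2$, the vector $\sqrt n\,f_L$ is standard
Gaussian in $\HL$. We also use $\p$ for the law of $f_L$.

The open ball of radius $s$ around $x\in T$ is $B(x,s)$; it is a Euclidean
ball when $s\le1/3$. We set
\[
[f]_x=\sup_{B(x,1/3)}\bigl(|f|+|\nabla f|+|\nabla^2f|\bigr),
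\]
using the operator norm for the Hessian. Finally, $N^+(f)$ and $N^-(f)$ count
the \emph{positive} and \emph{negative domains} of $f$, that is, the
components of $\{f>0\}$ and of $\{f<0\}$.

\section{Eigenfunctions and their nodal domains}\label{sec:det}

\subsection{Standard facts}

Let $\Ho$ be the set of $f\in\HL$ such that $f$ and $\nabla f$ have no common
zero. The following facts, which are also used in \cite{Roz}, are proved in
Appendix \ref{app}.

\begin{prop}\label{prop:standard}\leavevmode
\begin{enumerate}
\item $\Ho$ is open, $\p(\Ho)=1$, and $N$ is finite and locally constant on
$\Ho$.
\item If $f\in\Ho$, then $|N(f)-N^+(f)-N^-(f)|\le d$.
\item If $f\in\Ho$, then every nodal domain $\Omega$ of $f$ has
$\vol\Omega\gtrsim1$.
\end{enumerate}
\end{prop}

In particular, $N_L$ is a random variable, and $N_L\lesssim L^d$ almost
surely.

\subsection{Local comparison of two functions}

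Fix $0<r\le10^{-3}$.

\begin{defn}\label{def:match}
Two functions $f,g\in\HL$ \emph{match at} $x\in T$ if either both are
nonpositive throughout $B(x,r)$, or both $u=f$ and $u=g$ satisfy:
\begin{equation}\label{eq:match}
\text{exactly one positive domain of $u$ meets $B(x,13r)$, and it meets
$B(x,6r)$.}
\end{equation}
\end{defn}

\begin{lem}\label{lem:local}
Let $M\ge1$. Suppose that $[g-f]_x\le r^2$, and that
\begin{equation}\label{eq:regular}
[f]_x\le M\qquad\text{and}\qquad
\Bigl(\,|f(x)|>10^4Mr^2\ \text{ or }\ |\nabla f(x)|>200Mr\Bigr).
\end{equation}
Then $f$ and $g$ match at $x$, and so do $-f$ and $-g$.
\end{lem}

\begin{proof}
The hypotheses are unchanged when both functions change sign, so we treat
only $f$ and $g$. We may assume that one of them is positive at some
$y_0\in B(x,r)$. Let $u\in\{f,g\}$ and $v=\nabla f(x)$. Then $u(y_0)>-r^2$,
and
\begin{equation}\label{eq:gradient}
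|\nabla u-v|\le70Mr+r^2\le100Mr\qquad\text{on }B(x,70r).
\end{equation}

If $|v|\le200Mr$, then on $B(x,13r)$ we have
\[
|u-f(x)|\le r^2+13r\cdot300Mr<10^4Mr^2<|f(x)|.
\]
So $f$ and $g$ have the same constant sign on this ball. The sign is positive
because of $y_0$, and \eqref{eq:match} follows.

If $|v|>200Mr$, put $q_s=x+5sv/|v|$ for $s\in\{r,13r\}$. Let $y\in B(x,s)$.
By \eqref{eq:gradient}, at every point of the segment from $y$ to $q_s$,
\[
\nabla u\cdot(q_s-y)\ge v\cdot(q_s-y)-\tfrac12|v|\,|q_s-y|
\ge4s|v|-3s|v|>r^2.
\]
Thus $u$ increases along the segment, by more than $r^2$ in total. With
$s=r$ and $y=y_0$, we get $u(q_r)>0$, so a positive domain of $u$ meets
$B(x,6r)$. With $s=13r$, every point of $B(x,13r)\cap\{u>0\}$ is joined
inside $\{u>0\}$ to the same point $q_{13r}$. This proves \eqref{eq:match}.
\end{proof}

\subsection{Counting nodal domains by clusters}

Let $X\subset T$ be a maximal set of points with pairwise distances at least
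$r$. The balls $B(x,r)$, $x\in X$, cover $T$, and the balls $B(x,r/2)$ are
disjoint. Comparing volumes gives
\begin{equation}\label{eq:net}
\#X\lesssim(L/r)^d,\qquad
\#\bigl(X\cap B(y,s)\bigr)\lesssim(s/r)^d\quad(y\in T,\ s\ge r).
\end{equation}
Call two distinct points of $X$ \emph{neighbors} if their distance is less
than $7r$. This makes $X$ a graph whose degrees are bounded in terms of $d$
alone.

\begin{lem}\label{lem:count}
If $f,g\in\Ho$ match at all but $b$ points of $X$, then
$|N^+(f)-N^+(g)|\lesssim b$.
\end{lem}

\begin{proof}
Call these $b$ points \emph{bad}. Let $S$ be the set of those $x\in X$ which
are not bad and for which $f$ or $g$ is positive somewhere in $B(x,r)$. A
\emph{cluster} is a connected component of the subgraph induced on $S$. Let
$k$ be the number of clusters, and fix $u\in\{f,g\}$. Since $k$ does not
depend on the choice of $u$, it suffices to prove $|N^+(u)-k|\lesssim b$.

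For $x\in S$, let $D(x)$ be the positive domain of $u$ given by
\eqref{eq:match}. If $x,x'\in S$ are neighbors, then
$B(x',6r)\subset B(x,13r)$, and so $D(x')=D(x)$. Hence $D$ defines a map from
clusters to positive domains of $u$.

\emph{The map is almost surjective.} If a positive domain meets $B(x,r)$ and
$x\in X$ is not bad, then $x\in S$ and the domain is $D(x)$. The domains
outside the image are therefore covered by the $b$ balls $B(x,r)$ with bad
centers. Each of these domains has volume $\gtrsim1$ by Proposition
\ref{prop:standard}, so $N^+(u)-k\lesssim b$.

\emph{The map is almost injective.} Let $K$ be a cluster with no bad
neighbor, and put
\[
Y=\{z\in X:B(z,r)\cap D(K)\ne\varnothing\}.
\]
The set $Y$ is connected in the graph, because $D(K)$ is connected, the open
balls $B(z,r)$ with $z\in Y$ cover it, and intersecting balls have
neighboring centers. Every point of $Y$ is bad or lies in $S$. Consequently,
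a point of $Y$ at distance less than $7r$ from $K$ must belong to $K$. There
is such a point, since $D(K)$ meets $B(x,6r)$ for $x\in K$. By connectedness,
$\varnothing\ne Y\subset K$, so $K$ can be recovered from $D(K)$.

Thus $D$ is injective on the clusters with no bad neighbor. As the degrees
are bounded, the number of other clusters is $\lesssim b$. Hence
$k-N^+(u)\lesssim b$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Probabilistic and analytic tools}

We use classical Gaussian concentration in the following form \cite{Mau}: if
$\gamma$ is the standard Gaussian measure on $\R^n$, and two Borel sets $A,B$
are at distance at least $t\ge0$, then $\gamma(A)\gamma(B)\le e^{-t^2/4}$.
For Borel sets $A,B\subset\HL$ at distance at least $\rho$, this reads
\begin{equation}\label{eq:gauss}
\p(A)\,\p(B)\le e^{-\rho^2n/4}.
\end{equation}

\begin{prop}\label{prop:tools}
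For $x\in T$, $\alpha,\beta>0$, $p\ge2$ and $h\in\HL$,
\begin{align}
\p\{|f_L(x)|\le\alpha,\ |\nabla f_L(x)|\le\beta\}&\lesssim\alpha\beta^d,
\label{eq:small}\\
\E\{[f_L]_x^p\}&\le C(p,d),\label{eq:moment}\\
\sum_{z\in X}[h]_z^2&\lesssim(L/r)^d\|h\|^2.\label{eq:sum}
\end{align}
\end{prop}

\begin{proof}
The covariance kernel of $f_L$ is
$n^{-1}\sum_{\lambda\in\Lambda_L}\cos(2\pi\lambda\cdot(x-y)/L)$. Since
$\Lambda_L$ is invariant under permutations and sign changes of coordinates,
$\sum_{\lambda}\lambda_i\lambda_j=\delta_{ij}nL^2/d$. So the Gaussian vector
$(f_L(x),\nabla f_L(x))$ has covariance matrix
$\operatorname{diag}(1,4\pi^2/d,\dots,4\pi^2/d)$. Its density is bounded in
terms of $d$, which gives \eqref{eq:small}.

The Sobolev embedding $W^{d+2,p}\subset C^2$ on a ball gives
\[
[h]_x^p\le C(p,d)\sum_{|\kappa|\le d+2}\int_{B(x,1/3)}|\partial^\kappa h|^p.
\]
Each $\partial^\kappa f_L(y)$ is a centered Gaussian with variance at most
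$(2\pi)^{2|\kappa|}$, so taking $h=f_L$ and expectations yields
\eqref{eq:moment}. For \eqref{eq:sum}, take $p=2$ and sum over $x\in X$. By
\eqref{eq:net}, each point of $T$ lies in $\lesssim r^{-d}$ of the balls, and
by Parseval's identity,
$\int_T|\partial^\kappa h|^2\le(2\pi)^{2|\kappa|}L^d\|h\|^2$.
\end{proof}

We will also use the following remark twice: in any range of the form
$\eps^{d+5}n\lesssim1$, Theorem \ref{thm:main} holds for small enough $c$,
because its right-hand sides then exceed $1$.

\subsection{From the median to the mean and the limiting mean}

Assume the first part of the theorem. Integrating it, we obtain
\[
\bigl|\E\{N_L/L^d\}-m_L\bigr|\le\int_0^\infty8e^{-ct^{d+5}n}\,dt
\lesssim n^{-1/(d+5)}.
\]
If the left-hand side exceeds $\eps/2$, then $\eps^{d+5}n\lesssim1$ and the
remark above applies. Otherwise, the second part follows from the first with
$\eps/2$ in place of $\eps$, after decreasing $c$. In the same way, the third
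part follows from the second as soon as $|\E\{N_L/L^d\}-\nu|\le\eps/2$.

\subsection{The set of stability}

Concentration around the median comes from the next proposition, which is
proved in Subsection \ref{sub:G}.

\begin{prop}\label{prop:stable}
There is $C_0=C_0(d)$ with the following property. For every $L$ and
$0<r\le10^{-3}$, there is a Borel set $G\subset\Ho$ with $\p(G)\ge3/4$ such
that
\[
|N(g)-N(f)|\le C_0(rL^d+1)\qquad
\text{whenever }f\in G,\ g\in\Ho,\ \|g-f\|^2\le r^{d+5}.
\]
\end{prop}

\begin{proof}[Proof of the first part of Theorem \ref{thm:main}]
Enlarge $C_0$ so that $N_L\le C_0L^d$ almost surely. We may then assume
$\eps\le C_0$, and we take $r=\eps/(1000C_0)$. If $rL^d<1$, then
$n\le(3L)^d\lesssim1/\eps$, so $\eps^{d+5}n\lesssim1$ and we are done.
Otherwise $C_0(rL^d+1)\le\eps L^d$. By Proposition \ref{prop:stable}, the
sets
\[
A=\{f\in G:N(f)\le m_LL^d\},\qquad
B=\{g\in\Ho:N(g)>(m_L+\eps)L^d\}
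\]
are then at distance at least $r^{(d+5)/2}$. Since $\p(A)\ge1/4$, inequality
\eqref{eq:gauss} gives $\p(B)\le4e^{-r^{d+5}n/4}$. The sets
$\{f\in G:N(f)\ge m_LL^d\}$ and $\{g\in\Ho:N(g)<(m_L-\eps)L^d\}$ give the
same bound for the lower tail. Adding the two bounds completes the proof.
\end{proof}

\subsection{Construction of the set $G$}\label{sub:G}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Put $M=r^{-1/(d+1)}$. By \eqref{eq:small}, and by Markov's inequality and
\eqref{eq:moment} with $p=(d+1)^2$, the probability that $f_L$ violates
\eqref{eq:regular} at a given point is
\[
\lesssim Mr^2(Mr)^d+M^{-(d+1)^2}=2r^{d+1}.
\]
By \eqref{eq:net}, the expected number of points of $X$ where this happens is
at most $C_1rL^d$, with $C_1=C_1(d)$. Let $G$ consist of those $f\in\Ho$
which violate \eqref{eq:regular} at no more than $4C_1rL^d$ points of $X$.
This is a Borel set, and $\p(G)\ge3/4$ by Markov's inequality.

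Now let $f\in G$ and $g\in\Ho$ with $\|g-f\|^2\le r^{d+5}$. By
\eqref{eq:sum},
\[
\#\{x\in X:[g-f]_x>r^2\}\lesssim r^{-4}(L/r)^d\,r^{d+5}=rL^d.
\]
So Lemma \ref{lem:local} applies at all but $\lesssim rL^d$ points of $X$.
Lemma \ref{lem:count}, used for $f,g$ and for $-f,-g$, gives
$|N^\pm(g)-N^\pm(f)|\lesssim rL^d$. By the second part of Proposition
\ref{prop:standard}, $|N(g)-N(f)|\lesssim rL^d+1$.
\end{proof}

\appendix
\section{Proofs of the standard facts}\label{app}

We prove the three parts of Proposition \ref{prop:standard} in order.

\subsection{Regularity and measurability}

For each $x\in T$ there is $h\in\HL$ with $h(x)\ne0$. Hence
$\Sigma=\{(x,f):f(x)=0\}$ is a smooth hypersurface in $T\times\HL$, with
tangent space $\{(\xi,h):\nabla f(x)\cdot\xi+h(x)=0\}$ at $(x,f)$. The
projection $\Sigma\to\HL$ is proper, and its fibers are the nodal sets. It is
a submersion at $(x,f)$ exactly when $\nabla f(x)\ne0$, so its set of regular
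values is $\Ho$. This set is open by properness, and has full measure by
Sard's theorem. A proper submersion is locally trivial (Ehresmann's theorem),
so over $\Ho$ the fibers are compact manifolds with a locally constant number
of components.\qed

\subsection{Nodal components and nodal domains}

The compact hypersurface $Z=\{f=0\}$ has the nonvanishing normal field
$\nabla f$, and therefore a tubular neighborhood $Z\times(-1,1)$. By
excision, $H_1(T,T\setminus Z;\Q)\cong H_0(Z;\Q)$. Since $H_1(T;\Q)=\Q^d$,
the exact homology sequence of the pair $(T,T\setminus Z)$ ends with
\[
\Q^d\longrightarrow\Q^{N(f)}\longrightarrow\Q^{N^+(f)+N^-(f)}
\longrightarrow\Q\longrightarrow0.
\]
The second map has rank $N^+(f)+N^-(f)-1$ and a kernel of dimension at most
$d$. Thus $-1\le N(f)-N^+(f)-N^-(f)\le d-1$.\qed

\subsection{The volume of a nodal domain}

This is the Faber--Krahn bound, without its sharp constant. Let $w$ equal
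$f^2$ on $\Omega$ and $0$ elsewhere, so that $w\in C^1(T)$. Green's formula
gives $\int_\Omega|\nabla f|^2=4\pi^2\int_\Omega f^2$, and then
$\int_T|\nabla w|\le4\pi\int_Tw$ by the Cauchy--Schwarz inequality. By
H\"older's inequality and the Sobolev embedding $W^{1,1}\subset L^{d/(d-1)}$,
rescaled from the unit torus,
\[
(\vol\Omega)^{-1/d}\int_Tw\le\Bigl(\int_Tw^{d/(d-1)}\Bigr)^{(d-1)/d}
\lesssim\int_T|\nabla w|+\frac1L\int_Tw\lesssim\int_Tw.
\]
Dividing by $\int_Tw>0$ gives $\vol\Omega\gtrsim1$.\qed

\end{document}
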